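\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionR}{Assumption R}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sloc}{\mathrm{sloc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral multipliers on two-step groups of constant rank]
{Spectral multipliers on two-step stratified Lie groups of constant rank}
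\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niedorf's $L^p$-spectral multiplier theorem, with
the sharp order $s>d\,(1/p-1/2)$, for sub-Laplacians on $d$-dimensional
two-step groups with degenerate group structure. The dyadic estimates come
from Mehler's formula and interpolation between two exponents. No
decomposition into caps, Laguerre expansion, Fourier restriction theorem or
weighted Plancherel estimate is needed. The proof uses only that the
matrices defining the group law have constant rank, and it gives a larger
range of~$p$.
\end{abstract}

\maketitle

\section{Introduction}

For the Laplacian $\Delta$ on $\R^d$, conditions for the $L^p$-boundedness of
$F(-\Delta)$ are usually expressed through the scale invariant Sobolev norms
\[
\|F\|_{L^2_{s,\sloc}}=\sup_{t>0}\|\eta\,F(t\,\cdot\,)\|_{L^2_s(\R)},
\qquad 0\neq\eta\in C_c^\infty((0,\infty)).
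\]
Different choices of $\eta$ give equivalent norms. By the Mikhlin--H\"ormander
theorem, an order $s>d/2$ suffices for all $1<p<\infty$. For a single exponent
$1<p\le 2(d+1)/(d+3)$, it is enough that $s>d\,(1/p-1/2)$
\cite{Fe73,Ch85,Se86}. Estimates of the second kind are called
\textit{$p$-specific}.

For a sub-Laplacian on a stratified group, Christ \cite{Ch91} and
Mauceri--Meda \cite{MaMe90} obtained the first of these results with $d$
replaced by the homogeneous dimension $Q$. The topological dimension $d$ is
the correct one on Heisenberg type groups \cite{MuSt94,He93} and on
Heisenberg--Reiter groups \cite{Ma15}. It can never be lowered \cite{MMN23},
and according to a recent preprint of Yang \cite{Ya26} it does not suffice on
every two-step group. Sharp $p$-specific estimates were proved by Niedorf for
Heisenberg type groups \cite{Ni24}, for M\'etivier groups \cite{Ni25M}, and for
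a class of groups with degenerate group structure \cite{Ni25}. The purpose of
this article is to give a simpler proof of the last result.

Let $G=\R^{d_1}\times\R^{d_2}$ be a two-step stratified Lie group in
exponential coordinates, so that $d=d_1+d_2$, $Q=d_1+2d_2$, and
\[
(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']).
\]
Let $X_1,\dots,X_{d_1}$ be the left-invariant vector fields given by the
standard basis of $\R^{d_1}$, and let $L=-(X_1^2+\dots+X_{d_1}^2)$. For
$\mu\in\R^{d_2}$, define the skew-symmetric matrix $J_\mu$ by
$\langle J_\mu x,x'\rangle=\langle\mu,[x,x']\rangle$. We make one assumption
throughout.

\begin{assumptionR}
All matrices $J_\mu$ with $\mu\ne0$ have the same rank $\bar d_1$.
\end{assumptionR}

The case $\bar d_1=d_1$ is that of \textit{M\'etivier groups}. Assumption~A of
\cite{Ni25} asks for an orthogonal splitting of $\R^{d_1}$ into $N$ blocks,
invariant under all $J_\mu$, such that for $\mu\neq0$ the $n$-th block of
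$J_\mu^2$ has a fixed rank $2r_n$ and only one non-zero eigenvalue. This
implies Assumption~R with $\bar d_1=2(r_1+\dots+r_N)$. Assumption~B of
\cite{Ni25}, that the bracket vanishes on $\ker J_\mu$ for $\mu\ne0$, need not
be imposed (see Remark~\ref{rem:B}). Hence the following statement contains
\cite[Theorem~1.1]{Ni25}.

\begin{theorem}\label{thm:main}
Suppose that Assumption~R holds with $\bar d_1\ge d_2-1$, and that
\begin{equation}\label{eq:range-old}
1\le p\le p_{\bar d_1,d_2}:=
\frac{2\bar d_1(d_2-1)+2d_2(d_2+1)}{\bar d_1(d_2-1)+3d_2^2+1}.
\end{equation}
\begin{enumerate}
\item If $p>1$ and $s>d\,(1/p-1/2)$, then every bounded Borel function
$F:\R\to\C$ satisfies
\[
\|F(L)\|_{L^p\to L^p}\le C_{p,s}\|F\|_{L^2_{s,\sloc}}.
\]
\item If $\delta>d\,(1/p-1/2)-1/2$, then
$\sup_{t\ge0}\|(1-tL)_+^\delta\|_{L^p\to L^p}<\infty$.
\end{enumerate}
\end{theorem}

The exponent in \eqref{eq:range-old} is the one computed at the end of
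\cite[Section~7]{Ni25}. In the statement of the theorem there, the first factor
$2$ is missing, which makes the printed number at most $1$. Also, the argument
in \cite{Ni25} applies a restriction type estimate that is established for
$p\le 2(d_2+1)/(d_2+3)$, whereas $p_{\bar d_1,d_2}\to2$ as $\bar d_1\to\infty$
for fixed $d_2\ge2$. Our proof covers all of \eqref{eq:range-old}, and more.
Put $a=d_1$ and $\beta=0$ if $G$ is a M\'etivier group, and otherwise
\[
a=\max\{\bar d_1-d_2+1,\,0\},\qquad \beta=\min\{Q/d_1,\ d_1-1-a\}.
\]
In both cases $a,\beta\ge0$ and $a+\beta>0$.

\begin{theorem}\label{thm:wide}
Under Assumption~R, statements \textup{(1)} and \textup{(2)} of
Theorem~\ref{thm:main} hold whenever
\begin{equation}\label{eq:range-new}
0\le 1-\frac1p\le\frac{a}{a+\beta}\Big(\frac12-\frac1{d_1}\Big).
\end{equation}
\end{theorem}

For M\'etivier groups, \eqref{eq:range-new} reads $1\le p\le 2d_1/(d_1+2)$.
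This contains the range of \cite{Ni25M}, since $d_1\ge d_2+1$ for such groups.
On Heisenberg groups, M\"uller, Niedorf, Seeger and Stovall \cite{MNSS26}
reached $p\le2(d_1+2)/(d_1+5)$ through square function estimates for the wave
equation. Our range is larger than theirs for $d_1\ge6$, the same for $d_1=4$,
and smaller for $d_1=2$.

As in \cite{Ni24,Ni25M,Ni25}, we split the operator dyadically into pieces on
which $\hat F$ is supported in $[-R,R]$ and the central frequency $\mu$ has
size $1/M$, and we pass from $L^p$-$L^2$ bounds to $L^p$ bounds by the method
of \cite{Fe73}. The difficulty in the degenerate case is that the convolution
kernel spreads along $\ker J_\mu$, which turns with $\mu$. In \cite{Ni25} this
is handled by cutting the frequencies into caps and partitioning both layers of
$G$ for each cap. The estimates needed there come from Laguerre expansions,
spectral cluster bounds \cite{Ni25R}, the Stein--Tomas theorem, finite
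propagation speed and the weighted Plancherel estimate of \cite{Ma15}.

None of these is used here. At $p=1$ only the \emph{volume} of the set carrying
the kernel matters, and this gives a gain $(M/R)^{a/2}$. At $p=2d_1/(d_1+2)$ we
localize crudely and accept a loss $(R/M)^{\beta/2}$. Condition
\eqref{eq:range-new} says that the gain pays for the loss after interpolation.
Both bounds are read off from Mehler's formula.

Mehler's formula was applied to the multiplier problem on two-step groups by
Martini and M\"uller \cite{MaMu16}. Closest to our use of it is
\cite[Section~2.1]{Ya26}, where its matrix form is differentiated in $\mu$
without being diagonalized. That computation gives decay at the scale
$|u|\sim R^2$ on any two-step group. Lemma~\ref{lem:derivatives} shows that
constant rank improves the scale to $MR$. Other borrowed ideas are credited
where they occur.

\subsection*{Structure of the paper}
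Section~\ref{sec:basics} recalls Mehler's formula and draws two consequences of
Assumption~R. The $L^p$-$L^2$ bounds are proved in
Section~\ref{sec:restriction}. Section~\ref{sec:reduction} contains the
standard reduction to dyadic multipliers, with a proof for completeness. We
localize the kernels in Section~\ref{sec:localization} and prove both theorems
in Section~\ref{sec:proof}.

\subsection*{Notation}
For $1\le p<2$ we put $1/p'=1-1/p$ and $1/q=1/p-1/2$. The exponent
$p_0=2d_1/(d_1+2)$ corresponds to $q=d_1$; note that $d_1\ge2$. The letters $M$
and $R$ denote numbers in $\{1,2,4,\dots\}$. We write
$\hat F(t)=\int F(\lambda)e^{-it\lambda}\,d\lambda$ and
$f*K(g)=\int_G f(v)K(v^{-1}g)\,dv$. The Lebesgue measure of $E$ is $|E|$, and
$cE$ is the Euclidean multiple of $E$ by $c>0$. Constants implied by $\lesssim$
and $\sim$ never depend on $M$, $R$, $F$ or $f$.

\section{Preliminaries}\label{sec:basics}

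\subsection{Two-step stratified Lie groups}
After rescaling $u$, we may assume that $\|J_\mu\|\le|\mu|$, that is,
$|[x,x']|\le|x||x'|$. By Assumption~R and compactness of the unit sphere, there
is $c_0>0$ such that the non-zero eigenvalues of the Hermitian matrix
\[
S=S_\mu=iJ_\mu
\]
have modulus at least $c_0|\mu|$.

The partial Fourier transform
$f^\mu(x)=\int f(x,u)e^{-i\langle\mu,u\rangle}du$ turns $\bU=-i\nabla_u$ into
multiplication by $\mu$, and $X_j$ and $L$ into operators $X_j^\mu$ and $L^\mu$
on $\R^{d_1}$. Thus $L$ and $\bU$ have a joint functional calculus. Both are
homogeneous of degree $2$ under the dilations $(x,u)\mapsto(rx,r^2u)$. In
particular, $\|F(tL)\|_{p\to p}$ does not depend on $t>0$. Given $\mu$, rotate
the basis so that $\langle J_\mu e_1,e_2\rangle=\|J_\mu\|$. Then
$[X_1^\mu,X_2^\mu]=i\|J_\mu\|$, so
$\|J_\mu\|\|\varphi\|_2^2\le2\|X_1^\mu\varphi\|_2\|X_2^\mu\varphi\|_2
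\le\langle L^\mu\varphi,\varphi\rangle$. Hence
\begin{equation}\label{eq:spectrum}
\lambda\ge c_0|\mu|\quad\text{for all $(\lambda,\mu)$ in the joint spectrum of
$(L,\bU)$.}
\end{equation}

\subsection{Mehler's formula}
For $\re z>0$, let
\[
\Gamma=\cosh(zS),\qquad
H=\frac{\sinh(zS)}{S}=z\int_0^1\cosh(\theta zS)\,d\theta.
\]
These matrices commute. They are symmetric, being power series in
$S^2=-J_\mu^2$. The convolution kernel $h_z$ of $e^{-zL}$ is given by
\begin{equation}\label{eq:mehler}
h_z^\mu(x)=(4\pi)^{-d_1/2}(\det H)^{-1/2}
\exp\big(-\tfrac14\,x^\intercal H^{-1}\Gamma x\big),
\end{equation}
where the root is continuous in $(z,\mu)$ and positive for $z>0$. See
\cite{Cy79} or \cite[Proposition~4]{MaMu16}; the case of complex $z$ follows
from the real case by analytic continuation. For $z=r+it$ and real $b\neq0$,
\begin{equation}\label{eq:scalar}
|\sinh(zb)|^2=\sinh^2(rb)+\sin^2(tb),\qquad
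\re\big(b\coth(zb)\big)=\frac{b\sinh(2rb)}{2\,|\sinh(zb)|^2}.
\end{equation}
If $r\ge1$, the first quantity is at least $b^2$ and the second at least
$|b/\sinh(zb)|^2$. Expanding $x$ in an orthonormal eigenbasis of $S$, with the
eigenvalue $b=0$ treated by continuity, we get
\begin{equation}\label{eq:gauss}
\|H^{-1}\|\le1\quad\text{and}\quad
|h_z^\mu(x)|\le|\det H|^{-1/2}e^{-|H^{-1}x|^2/4}\qquad\text{for }\re z\ge1.
\end{equation}

\subsection{\texorpdfstring{The kernels of the matrices $J_\mu$}{The kernels of the matrices J}}
\label{sec:kernel}
Let $P$ be the orthogonal projection onto $\ker S$, and let
$S^+=(S+P)^{-1}-P$, which inverts $S$ on $(\ker S)^\perp$ and vanishes on
$\ker S$. Near any $\mu\ne0$ we have
$P=\frac1{2\pi i}\oint(\zeta-S)^{-1}d\zeta$ over a fixed small circle around
$0$. So $P$ and $S^+$ are smooth functions of $\mu\neq0$, homogeneous of degree
$0$ and $-1$, respectively.

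\begin{remark}\label{rem:B}
Differentiating $SP=0$ in $\mu_k$ and multiplying by $P$ on the left gives
$PJ_{e_k}P=0$. Thus Assumption~B of \cite{Ni25} follows from Assumption~R. This
is a familiar property of linear spaces of matrices of constant rank.
\end{remark}

We measure the distance from $x$ to the union of the kernels by
\[
\nu(x)=\min_{|\omega|=1}|J_\omega x|.
\]
This function is homogeneous of degree $1$, and $\nu(x+x')\le|x|+\nu(x')$.

\begin{lemma}\label{lem:volume}
For $0<\gamma\le1$, we have
$|\{x:|x|\le1,\ \nu(x)\le\gamma\}|\lesssim\gamma^a$.
\end{lemma}

\begin{proof}
For $a=0$ this is trivial, and for M\'etivier groups it follows from
$\nu(x)\ge c_0|x|$. Otherwise, take a $\gamma$-net of the unit sphere with
$O(\gamma^{1-d_2})$ points. Our set is covered by the sets
$\{|x|\le1,\ |J_\omega x|\le2\gamma\}$ with $\omega$ in the net. Each of them
lies within distance $2\gamma/c_0$ of $\ker J_\omega$, and so has measure
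$O(\gamma^{\bar d_1})$.
\end{proof}

\section{Truncated restriction type estimates}\label{sec:restriction}

\subsection{A dyadic decomposition}
Fix $\phi\in C_c^\infty(\R^{d_2})$ with $0\le\phi\le1$, $\phi(\mu)=1$ for
$|\mu|\le1$, and $\phi(\mu)=0$ for $|\mu|\ge2$. Given $R$, write
$\phi=\sum_{M\le R}\chi_M$, where
\[
\chi_M(\mu)=\phi(M\mu)-\phi(2M\mu)\quad\text{for }M<R,\qquad
\chi_R(\mu)=\phi(R\mu).
\]
On $\supp\chi_M$ we have $|\mu|\le2/M$, and also $|\mu|\ge1/(2M)$ if $M<R$. For
$F\in L^2(\R)$ with $\supp\hat F\subseteq[-R,R]$, we study the operators
\begin{equation}\label{eq:TM}
T_M=\chi_M(\bU)e^{-L}F(L)
=\frac1{2\pi}\int_{-R}^R\hat F(t)\,\chi_M(\bU)e^{-(1-it)L}\,dt
\end{equation}
and their convolution kernels $\cK_M$.

\subsection{Restriction type estimates}
The first bound below uses the homogeneity of the Plancherel measure, as in
\cite{Ch91} and \cite[Lemma~2.2]{Ya26}. The second is the usual $TT^*$ proof of
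a Strichartz estimate. As in \cite{BGT04}, it is carried out on time intervals
short enough for dispersion to hold.

\begin{proposition}\label{prop:restriction}
For $M\le R$,
\begin{align}
\|T_M\|_{1\to2}&\lesssim M^{-d_2/2}\|F\|_2,\label{eq:1-2}\\
\|T_M\|_{p_0\to2}&\lesssim M^{-d_2/d_1}(R/M)^{1/2}(\log2R)^{1/2}\|F\|_2.
\label{eq:p0-2}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:1-2}]
If $e^\lambda m(\lambda,\mu)$ is bounded, then by left-invariance the kernel of
$m(L,\bU)$ is $(e^\lambda m)(L,\bU)h_1$. Its squared $L^2$-norm is
$\int|m|^2d\sigma$, where $\sigma$ is $e^{2\lambda}$ times the joint spectral
measure of $h_1$. For $\lambda,\rho>0$, put
\[
V(\lambda,\rho)=\sigma\big([0,\lambda]\times\{|\mu|\le\rho\}\big).
\]
Dilating the kernels shows that $V(r\lambda,r\rho)=r^{Q/2}V(\lambda,\rho)$. By
\eqref{eq:gauss} we have $\|h_1^\mu\|_2\lesssim1$, so
$V(1,\rho)\lesssim\int_{|\mu|\le\rho}\|h_1^\mu\|_2^2\,d\mu\lesssim\rho^{d_2}$,
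and hence $V(\lambda,\rho)\lesssim\lambda^{d_1/2}\rho^{d_2}$. For $r>1$,
\[
V(\lambda,\rho)\le V(r\lambda,\rho)\le V(r\lambda,r\rho)
=r^{Q/2}V(\lambda,\rho).
\]
Therefore $V(\cdot,\rho)$ is locally Lipschitz on $(0,\infty)$, tends to $0$ at
$0$, and satisfies
$\partial_\lambda V\le QV/(2\lambda)\lesssim\lambda^{d_1/2-1}\rho^{d_2}$. Since
$d_1\ge2$,
\[
\|T_M\|_{1\to2}^2\le\|\cK_M\|_2^2
\lesssim M^{-d_2}\int_0^\infty e^{-2\lambda}|F(\lambda)|^2\lambda^{d_1/2-1}
\,d\lambda\lesssim M^{-d_2}\|F\|_2^2.\qedhere
\]
\end{proof}

This proof also shows that $\one_E(L)=0$ for every Lebesgue null set
$E\subseteq\R$. We may thus modify multipliers on null sets.

\begin{proof}[Proof of \eqref{eq:p0-2}]
Let $z=2+i\tau$ with $|\tau|\le M/2$, and let $|\mu|\le2/M$. Every eigenvalue
$b$ of $S$ has $|\tau b|\le1$, so $|\sinh(zb)/b|\gtrsim1+|\tau|$ by
\eqref{eq:scalar}. Integrating \eqref{eq:gauss} in $\mu$ gives
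\[
\|\chi_M(\bU)^2e^{-zL}\|_{1\to\infty}\lesssim M^{-d_2}(1+|\tau|)^{-d_1/2}.
\]
The same operator is a contraction on $L^2$. By the Riesz--Thorin theorem,
\[
\|\chi_M(\bU)^2e^{-zL}\|_{p_0\to p_0'}\lesssim M^{-2d_2/d_1}(1+|\tau|)^{-1}.
\]
Divide $[-R,R]$ into $4R/M$ intervals $I$ of length $M/2$, and let $T_{M,I}$ be
the part of the integral \eqref{eq:TM} over $I$. Then
\begin{align*}
\|T_{M,I}f\|_2^2
&=\frac1{4\pi^2}\int_I\int_I\hat F(t)\overline{\hat F(t')}\,
\big\langle\chi_M(\bU)^2e^{-(2-i(t-t'))L}f,f\big\rangle\,dt\,dt'\\
&\lesssim M^{-2d_2/d_1}\|f\|_{p_0}^2
\int_I\int_I\frac{|\hat F(t)||\hat F(t')|}{1+|t-t'|}\,dt\,dt'.
\end{align*}
By Young's inequality, the last double integral is
$\lesssim\log(2R)\|\hat F\|_{L^2(I)}^2$. Take square roots and sum over $I$
with the Cauchy--Schwarz inequality.
\end{proof}

\section{Reduction to dyadic spectral multipliers}\label{sec:reduction}

This section is standard, and a reader familiar with
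\cite[Corollary~6.2]{Ni24}, which is quoted for the same purpose in
\cite{Ni25}, may skip the proof. The passage from one scale to all scales at
the cost of a logarithm goes back to Carbery \cite{Ca86} and Seeger
\cite{Se88}.

\begin{proposition}\label{prop:reduction}
Let $1\le p\le p_0$. Suppose that for every $\varepsilon>0$,
\begin{equation}\label{eq:dyadic}
\|\phi(\bU)e^{-L}F(L)\|_{p\to p}\lesssim_\varepsilon R^{d/q+\varepsilon}\|F\|_2
\end{equation}
for all $R$ and all $F\in L^2(\R)$ with $\supp\hat F\subseteq[-R,R]$. Then
statements \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold for
this $p$.
\end{proposition}

We need two classical facts. Let $|g|$ be the Carnot--Carath\'eodory distance
from $g$ to the identity, and $\nabla=(X_1,\dots,X_{d_1})$. By Hulanicki's
theorem \cite{Hu84}, there is $n\in\N$ such that for $m\in C_c^\infty((1/4,4))$
the kernel $k$ of $m(L)$ satisfies
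\begin{equation}\label{eq:hulanicki}
|k(g)|+|\nabla k(g)|\lesssim\|m\|_{L^2_n}(1+|g|)^{-Q-1}.
\end{equation}
Next, let $\cM f(g)$ and $f^\#(g)$ be the suprema, over all
Carnot--Carath\'eodory balls $B\ni g$, of the means of $|f|$ and of $|f-f_B|$
on $B$, where $f_B$ is the mean of $f$. For $1<r<\infty$ and $f\in L^r(G)$, the
Hardy--Littlewood and Fefferman--Stein inequalities state that
$\|\cM f\|_r\lesssim\|f\|_r\lesssim\|f^\#\|_r$; see \cite{FeSt72}, and
\cite{DoKi18} for spaces of homogeneous type.

\begin{proof}
Let $s>d/q$, and note that $d/q\ge d/d_1>1$. Define $F^{(R)}$ by restricting
$\hat F$ to $R/2<|t|\le R$, or to $|t|\le1$ if $R=1$. For $F\in L^2_s$ we have
$F=\sum_RF^{(R)}$ uniformly, and
$\|F^{(R)}\|_{L^2_{s'}}\lesssim R^{s'-s}\|F\|_{L^2_s}$ for all $s'\ge0$.

\emph{Step 1: one scale.} If $\supp F\subseteq[-c_0,c_0]$, then
\eqref{eq:spectrum} gives
\[
F(L)=\phi(\bU)F(L)=\sum_R\phi(\bU)e^{-L}(e^\lambda F)^{(R)}(L).
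\]
Summing \eqref{eq:dyadic} with $\varepsilon<s-d/q$, we get
\begin{equation}\label{eq:one-scale}
\|F(L)\|_{p\to p}\lesssim\|F\|_{L^2_s}.
\end{equation}
By dilation, this holds for $F$ supported in any fixed compact interval.
Statement~(2) follows, because $\psi(\lambda)(1-\lambda)_+^\delta$ lies in
$L^2_s$ if $s<\delta+1/2$ and $\psi\in C_c^\infty(\R)$, and we can take
$\psi=1$ on $[0,1]$.

\emph{Step 2: all scales.} Let $p>1$, $d/q<s'<s$ and
$\|F\|_{L^2_{s,\sloc}}=1$. Choose $\eta,\tilde\eta\in C_c^\infty((1/4,4))$ with
$\sum_{j\in\Z}\eta(4^{-j}\lambda)^2=1$ for $\lambda>0$ and
$\tilde\eta\eta=\eta$. Fix $R$ and a finite set $Z\subseteq\Z$, and put
\[
m_j=\eta\cdot\big(\eta F(4^j\,\cdot\,)\big)^{(R)},\quad
W_j=m_j(4^{-j}L),\quad W=\sum_{j\in Z}W_j,\quad A=R^{s'-s}.
\]
It suffices to prove $\|W\|_{p'\to p'}\lesssim A\log2R$ uniformly in $Z$.
Indeed, we can then sum in $R$, let $Z$ increase to $\Z$ (the operators
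converge strongly on $L^2$ to $F(L)$), and use duality.

We have $\|m_j\|_\infty\lesssim\|m_j\|_{L^2_{s'}}\lesssim A$ and
$\|m_j\|_{L^2_n}\lesssim AR^n$. By \eqref{eq:one-scale} and duality,
$\|W_j\|_{p'\to p'}\lesssim A$. So for $f\in C_c^\infty(G)$,
\begin{equation}\label{eq:sup}
\Big\|\sup_j|W_jf|\Big\|_{p'}
\lesssim A\Big(\sum_j\|\tilde\eta(4^{-j}L)f\|_{p'}^{p'}\Big)^{1/p'}
\lesssim A\|f\|_{p'},
\end{equation}
where the last step is interpolation between $L^2$ and $L^\infty$. We claim
that
\begin{equation}\label{eq:sharp}
(Wf)^\#\lesssim A\,(\cM|f|^2)^{1/2}+\log(2R)\,\cM\Big(\sup_j|W_jf|\Big).
\end{equation}
Let $B$ be a ball of radius $\rho$ containing $g$, and let $B^*$ be the
concentric ball of radius $2\rho$. The kernel of $W_j$ obeys
\eqref{eq:hulanicki} rescaled to the length $2^{-j}$, with constant $AR^n$. We
split $Z$ into three parts.
\begin{itemize}
\item If $2^j\rho<R^{-n}$, the gradient bound shows that $W_jf$ varies on $B$
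by $\lesssim AR^n2^j\rho\,\cM f(g)$. These terms sum to $\lesssim A\cM f(g)$.
\item If $2^j\rho>R^n$, the size bound gives
$|W_j(f\one_{G\setminus B^*})|\lesssim AR^n(2^j\rho)^{-1}\cM f(g)$ on $B$,
which again sums to $\lesssim A\cM f(g)$. The sum $W'$ of these $W_j$ has norm
$\lesssim A$ on $L^2$, so the mean of $|W'(f\one_{B^*})|$ on $B$ is
$\lesssim A(\cM|f|^2(g))^{1/2}$.
\item The remaining $O(\log2R)$ indices give the last term of \eqref{eq:sharp}.
\end{itemize}
This proves \eqref{eq:sharp}. Since $2<p'<\infty$ and $Wf\in L^{p'}$, it
follows with \eqref{eq:sup} that $\|Wf\|_{p'}\lesssim A\log(2R)\|f\|_{p'}$.
\end{proof}

\section{A localization on both layers}\label{sec:localization}

\subsection{Convolution kernels}
For $M\le\rho\le R$, let
\[
\Omega_\rho=\{(x,u):|x|\le R,\ \nu(x)\le\rho,\ |u|\le\rho R\}.
\]
We show that $\cK_M$ is concentrated near $\Omega_M$. The decay in $x$ and in
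$u$ comes from a single estimate.

\begin{lemma}\label{lem:derivatives}
Let $M\le R$, $z=1-it$ with $|t|\le R$, and $\mu\in\supp\chi_M$. Then, for all
multi-indices $\alpha$ and all $N\in\N$,
\[
|\partial_\mu^\alpha h_z^\mu(x)|\lesssim_{\alpha,N}
(MR)^{|\alpha|}\Big(1+\frac{|x|}R+\frac{\nu(x)}M\Big)^{-N}.
\]
\end{lemma}

\begin{proof}
For a scalar or matrix function $Y$ of $\mu$, write $Y\in\cO(\Lambda)$ if
$\|\partial_\mu^\alpha Y\|\lesssim_\alpha\Lambda(MR)^{|\alpha|}$ on
$\supp\chi_M$ for all $\alpha$, uniformly in $t,M,R$. By the Leibniz rule,
$\cO(\Lambda)\cO(\Lambda')\subseteq\cO(\Lambda\Lambda')$. Let $\partial$ stand
for any $\partial_{\mu_k}$. The main point is that
\begin{equation}\label{eq:key}
\partial H\in\cO(MR)\quad\text{and}\quad(\partial\Gamma)H\in\cO(MR).
\end{equation}

Let $|\re\zeta|\le1$ and $|\zeta|\le2R$. Since $S$ is Hermitian and
$\|S\|\le2$, we have $\|e^{\zeta S}\|\le e^2$. The matrix $\partial S$ is
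constant, so iterating Duhamel's formula
\[
\partial e^{\zeta S}
=\zeta\int_0^1e^{\theta\zeta S}(\partial S)e^{(1-\theta)\zeta S}\,d\theta
\]
gives $\|\partial_\mu^\alpha e^{\zeta S}\|\lesssim R^{|\alpha|}$. Thus
$e^{\zeta S}\in\cO(1)$ and $\partial e^{\zeta S}\in\cO(R)$. It follows that
$\Gamma\in\cO(1)$, that $H,\partial\Gamma\in\cO(R)$, and that
$\partial H\in\cO(R^2)$. This proves \eqref{eq:key} for $M=R$.

If $M<R$, then $|\mu|\sim1/M$. By Section~\ref{sec:kernel} and homogeneity,
$\partial P,S^+\in\cO(M)$ and $\partial S^+\in\cO(M^2)$. Now
$H=zP+\sinh(zS)S^+$, and differentiating $\Gamma P=P$ gives
$(\partial\Gamma)P=(1-\Gamma)\partial P$. Hence
\begin{align*}
\partial H&=z\,\partial P+(\partial\sinh(zS))S^++\sinh(zS)\,\partial S^+,\\
(\partial\Gamma)H&=z(1-\Gamma)\,\partial P+(\partial\Gamma)\sinh(zS)S^+.
\end{align*}
Every term on the right is in $\cO(MR)$, so \eqref{eq:key} holds in this case
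too.

From $\|H^{-1}\|\le1$, $\partial(H^{-1})=-H^{-1}(\partial H)H^{-1}$ and
\eqref{eq:key}, we obtain $H^{-1}\in\cO(1)$ by induction. Put $y=H^{-1}x$.
Since $H$ is symmetric and commutes with $\Gamma$, differentiating $y$ and
\eqref{eq:mehler} gives
\begin{align*}
\partial y&=-H^{-1}(\partial H)\,y,\\
\partial h_z^\mu(x)&=-\Big(\tfrac12\tr(H^{-1}\partial H)
+\tfrac14\,y^\intercal\big((\partial\Gamma)H-(\partial H)\Gamma\big)y\Big)
h_z^\mu(x).
\end{align*}
By \eqref{eq:key}, the polynomials in $y$ on the right have coefficients in
$\cO(MR)$. By induction, $\partial_\mu^\alpha h_z^\mu(x)$ is $h_z^\mu(x)$ times
a polynomial in $y$ of degree at most $2|\alpha|$ with coefficients in
$\cO((MR)^{|\alpha|})$. So \eqref{eq:gauss} yields
\[
|\partial_\mu^\alpha h_z^\mu(x)|
\lesssim(MR)^{|\alpha|}(1+|y|)^{2|\alpha|}e^{-|y|^2/4}.
\]
It remains to note that $|x|/R+\nu(x)/M\lesssim|y|$. Indeed,
$\nu(x)\le|x|=|Hy|\lesssim R|y|$, and for $M<R$ we also have
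$\nu(x)/M\le2|Sx|=2|\sinh(zS)y|\lesssim|y|$.
\end{proof}

\begin{proposition}\label{prop:tail}
For $M\le R$ and $\varepsilon>0$, we have
$\|\cK_M\|_{L^1(G\setminus R^\varepsilon\Omega_M)}\lesssim_\varepsilon\|F\|_2$.
\end{proposition}

\begin{proof}
Let $w(x,u)=\max\{|x|/R,\ \nu(x)/M,\ |u|/(MR)\}$, so that
$R^\varepsilon\Omega_M=\{w\le R^\varepsilon\}$. By \eqref{eq:TM},
\[
\cK_M(x,u)=(2\pi)^{-1-d_2}\int_{-R}^R\hat F(t)
\int\chi_M(\mu)\,h_{1-it}^\mu(x)\,e^{i\langle\mu,u\rangle}\,d\mu\,dt.
\]
Integrate by parts in $\mu$, using Lemma~\ref{lem:derivatives} and
$|\partial^\alpha\chi_M|\lesssim M^{|\alpha|}$. As
$\|\hat F\|_1\lesssim R^{1/2}\|F\|_2$, we get
$|\cK_M|\lesssim_N R^{1/2}\|F\|_2(1+w)^{-N-d-1}$ for all $N$. Since
$\int_G(1+w)^{-d-1}\lesssim R^Q$, the integral of $|\cK_M|$ over
$\{w>R^\varepsilon\}$ is $\lesssim R^{Q+1/2-\varepsilon N}\|F\|_2$. Take $N$
large.
\end{proof}

\subsection{\texorpdfstring{From $L^p$-$L^2$ bounds to $L^p$ bounds}{From Lp-L2 bounds to Lp bounds}}
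The next lemma is the localization argument of \cite{Fe73}, with the partition
of the space replaced by an average over translates, as in the theory of
transference \cite{CoWe77}. It puts no condition on the shape of the sets.

\begin{lemma}\label{lem:local}
Let $Tf=f*K$ with $K\in L^1(G)$, and let $B,\Omega\subseteq G$ be compact sets
with $|B|>0$. Write $B\Omega$ for their product in $G$. For $1\le p<2$,
\[
\|T\|_{p\to p}\le|B\Omega|^{1/2}|B|^{-1/p'}\|T\|_{p\to2}
+\|K\|_{L^1(G\setminus\Omega)}.
\]
\end{lemma}

\begin{proof}
Since $G$ is unimodular, $\int_G\one_{gE}(v)\,dg=|E|$ for all $v\in G$ and all
measurable $E$. So the functions $f_g=f\one_{gB}$ satisfy
$f=|B|^{-1}\int f_g\,dg$ and $\int\|f_g\|_p^p\,dg=|B|\|f\|_p^p$. Outside
$gB\Omega$ we have $Tf_g=f_g*(K\one_{G\setminus\Omega})$. Hence
\[
|Tf|\le\frac1{|B|}\int_G\one_{gB\Omega}\,|Tf_g|\,dg
+|f|*|K\one_{G\setminus\Omega}|.
\]
Young's inequality handles the second term. By H\"older's inequality in $g$,
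the $L^p$-norm of the first is at most
\[
\frac{|B\Omega|^{1/p'}}{|B|}
\Big(\int_G\|\one_{gB\Omega}Tf_g\|_p^p\,dg\Big)^{1/p}.
\]
Now use $\|\one_{gB\Omega}Tf_g\|_p\le|B\Omega|^{1/q}\|T\|_{p\to2}\|f_g\|_p$ and
$1/p'+1/q=1/2$.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems \ref{thm:main} and \ref{thm:wide}}{Proofs of Theorems 1.1 and 1.2}}
\label{sec:proof}

\subsection{Applying the restriction type estimates}
Let $M\le\rho\le R$ and $\varepsilon>0$, and take
\[
B=\{(x,u):|x|\le\rho,\ |u|\le\rho R\},\qquad
\Omega=R^\varepsilon\Omega_\rho\supseteq R^\varepsilon\Omega_M.
\]
The inequalities $|[x,x']|\le|x||x'|$ and $\nu(x+x')\le|x|+\nu(x')$ show that
$B\Omega\subseteq3\Omega$. By Lemma~\ref{lem:volume},
\[
|B\Omega|\lesssim R^{\varepsilon d+Q}(\rho/R)^{a+d_2},
\qquad\text{while}\qquad|B|\sim R^Q(\rho/R)^d.
\]
Lemma~\ref{lem:local} and Proposition~\ref{prop:tail} therefore give
\begin{equation}\label{eq:master}
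\|T_M\|_{p\to p}\lesssim_\varepsilon
R^{\varepsilon d/2+Q/q}\Big(\frac\rho R\Big)^{\frac{a+d_2}2-\frac d{p'}}
\|T_M\|_{p\to2}+\|F\|_2.
\end{equation}
Put $\gamma=M/R\le1$, so that $R^{Q/q}M^{-d_2/q}=R^{d/q}\gamma^{-d_2/q}$.
Insert Proposition~\ref{prop:restriction} into \eqref{eq:master}. Up to a
factor $C_\varepsilon R^{\varepsilon d}\|F\|_2$, which absorbs the logarithm,
the first term on the right is at most
\begin{alignat*}{2}
&R^{d/2}\,\gamma^{a/2}&\qquad&\text{for }p=1,\ \rho=M,\\
&R^{d/d_1}\,\gamma^{-Q/(2d_1)}&&\text{for }p=p_0,\ \rho=R,\\
&R^{d/d_1}\,\gamma^{-(d_1-1-a)/2}&&\text{for }p=p_0,\ \rho=M.
\end{alignat*}
The better of the last two bounds is at most $R^{d/d_1}\gamma^{-\beta/2}$. This
number and $R^{d/2}\gamma^{a/2}$ are both at least $1$, so the last term of
\eqref{eq:master} can be absorbed. Renaming $\varepsilon$, we have
\begin{equation}\label{eq:endpoints}
\begin{split}
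\|T_M\|_{1\to1}&\lesssim_\varepsilon R^{d/2+\varepsilon}\gamma^{a/2}\|F\|_2,\\
\|T_M\|_{p_0\to p_0}&\lesssim_\varepsilon
R^{d/d_1+\varepsilon}\gamma^{-\beta/2}\|F\|_2.
\end{split}
\end{equation}

\subsection{Interpolation}
If $p$ satisfies \eqref{eq:range-new}, then $1/p=(1-\theta)+\theta/p_0$ for
some $0\le\theta\le a/(a+\beta)$. By \eqref{eq:endpoints} and the Riesz--Thorin
theorem,
\[
\|T_M\|_{p\to p}\lesssim_\varepsilon
R^{d/q+\varepsilon}\gamma^{((1-\theta)a-\theta\beta)/2}\|F\|_2
\le R^{d/q+\varepsilon}\|F\|_2.
\]
Summing over the $O(\log2R)$ values of $M$ gives \eqref{eq:dyadic}. By
Proposition~\ref{prop:reduction}, Theorem~\ref{thm:wide} is
proved.\hfill$\square$

\subsection{Comparing the ranges}
To obtain Theorem~\ref{thm:main}, we check that \eqref{eq:range-old} implies
\eqref{eq:range-new}. Let $a_0=\bar d_1-d_2+1$, so $0\le a_0\le a$. If $d_2=1$
or $a_0=0$, then $p_{\bar d_1,d_2}=1$ and there is nothing to check. Otherwise
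$d_2\ge2$, hence $d_1\ge3$, and \eqref{eq:range-old} says that
\[
p'\ge\frac2{a_0}\Big(\bar d_1+\frac{d_2(d_2+1)}{d_2-1}\Big)
=2+\frac2{a_0}\Big(2d_2+1+\frac2{d_2-1}\Big).
\]
In particular $p'\ge2+14/a$. Condition \eqref{eq:range-new} says that
\[
p'\ge2+\frac2a\cdot\frac{2a+d_1\beta}{d_1-2}.
\]
So it suffices to show $2a+d_1\beta\le7(d_1-2)$. The left side equals $2d_1$
for M\'etivier groups, and otherwise it is at most $2a_0+Q=2\bar d_1+d_1+2$. In
both cases it is at most $3d_1+2$, which settles $d_1\ge4$. If $d_1=3$, then
$\bar d_1=2$, $d_2=2$ and $a=\beta=1$, and the inequality reads $5\le7$. This
proves Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
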